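# Nondeterminism and time in hierarchical self-assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study assembly time in the hierarchical tile assembly model, under the kinetics defined by Chen and Doty. Their main theorem says that a directed system with the *partial order* property needs time $\Omega(D)$ to build a shape of diameter $D$. They also built certain rectangles in time $O(D^{4/5}\log D)$ with a non-directed system, and asked for the optimal time for squares, with and without directedness. We remove the partial order hypothesis and obtain a polynomial lower bound: every directed system whose timekeeper tile occurs once needs time $\Omega(D^{1/139})$, and time $\Omega(D)$ if its shape has bounded height. We then show that no polynomial lower bound holds without directedness. For every $n$, a temperature-2 system strictly self-assembles an $n\times n$ square in expected time $2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$.

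## 1 Introduction

In Winfree's abstract Tile Assembly Model [10], square tiles attach one at a time to a seed. Adleman, Cheng, Goel, and Huang [1] showed that an $n\times n$ square takes time $\Theta(n)$ in this model. They asked whether the *hierarchical* model, in which large assemblies may bind to each other, can be faster.

Chen and Doty [2] defined assembly time for hierarchical systems and proved a linear lower bound for partial order systems. One of their hypotheses was later removed by Chen, Doty, Maňuch, Rafiey, and Stacho [3]. Chen and Doty also assembled some rectangles of length $n$ and width about $n^{3/5}$ in time $O(n^{4/5}\log n)$. As far as we know, these remain the best bounds. In particular, we know of no earlier sublinear construction of a square, and no earlier lower bound for general directed systems. Polylogarithmic time is possible with monomers that move and change state [12], but that is a different model.

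We prove two results. They answer the fourth open question of [2] up to the distinction between polynomial and subpolynomial time.

Section 4 extends the lower bound to all directed systems (Theorem 4.5). As in [2], the timekeeper tile must occur once in the terminal assembly. The exponent is small, so the linear bound of [2] remains stronger on partial order systems. The proof uses the overlap and union theorems of [3, 5]. It also uses a count of near-contacts that is a variant of the problem of tangencies between two families of disjoint curves [7, 8]. We treat it with the Kővári–Sós–Turán theorem [9], as is usual for tangencies, and with random sampling in the style of Clarkson and Shor [4].

Section 5 assembles a square in time $n^{o(1)}$ (Theorem 5.1). Three ideas there come from [2]: a long bar arrives quickly if it has many binding sites, overlap can exclude a second bar, and graded concentrations keep every reactant in excess. Preventing stray nucleation by cooperative binding follows Winfree [11]. We add a recursion that manufactures the bars and fills the gaps between them, and a way to recover exact lengths from random offsets. The construction uses $n^{o(1)}$ tile types, compared with $O(\log n)$ in [2]. Like theirs, it relies on the model's assumption that large assemblies react as readily as small ones.

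Sections 4 and 5 are independent of each other.

## 2 Informal description of the hierarchical tile assembly model

A *tile type* is a unit square with a glue on each side, and each glue has a nonnegative integer strength. An *assembly* is a finite connected placement of tiles on $\mathbb Z^2$. Abutting equal glues bind. A system $\mathcal T=(T,\tau)$ consists of a finite set of tile types and a temperature.

Single tiles are *producible*. So is the union of two disjoint translates of producible assemblies that bind with total strength at least $\tau$. Disjointness is the only geometric restriction, so an assembly may attach inside a hole. A producible assembly is *terminal* if nothing producible can attach to it.

The system *strictly self-assembles* a shape if every terminal assembly has that shape. It is *directed* if every producible assembly can grow into one and the same finite terminal assembly $\hat\alpha$.

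Two placed assemblies are *consistent* if they agree wherever they overlap. We use two known theorems.

**Theorem 2.1** (Doty [5]). *If two producible assemblies overlap and are consistent, their union is producible.*

**Theorem 2.2** (Chen et al. [3]). *If a producible assembly overlaps a nonzero translate of itself and is consistent with it, then arbitrarily large assemblies are producible.*

## 3 Assembly time in the hierarchical model

We use the definition of [2]. Tile types have initial concentrations $C(r)\ge0$ with sum at most 1. Each way of attaching two assemblies is a separate reaction with rate constant 1. The concentrations $[\beta](t)$ evolve by mass action.

One copy of a tile type $s$ is tagged as the *timekeeper*. Each translate of an assembly $\beta$ that can attach to the timekeeper's assembly does so at rate $[\beta](t)$. The expected time until this assembly is terminal, minimized over $C$, is $\mathsf T(\mathcal T,s)$.

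**Lemma 3.1** (conservation of mass [2]). *At all times, $\sum_\beta[\beta](t)\,|\beta|\le1$.*

**Lemma 3.2.** *Suppose finitely many assemblies are producible and no reaction has identical reactants. Tag a tile of type $r$, where $C(r)>0$. The probability that at time $t$ it is a specified $r$-tile of a copy of $\alpha$ is $[\alpha](t)/C(r)$.*

*Proof.* Each reaction forming $\alpha$ splits it into the reactant containing the specified tile and a partner. Hence the quantities $[\alpha](t)/C(r)$ satisfy the forward equations of the tagged process, with the right initial values. This finite linear system has a unique solution. ∎

## 4 Time complexity lower bound for hierarchical directed systems

Throughout this section $\mathcal T$ is directed, and $s$ occurs in $\hat\alpha$ only at the origin. Concentrations are arbitrary. Distances are in the $L_\infty$ norm, and $B(c,r)$ is the box with center $c$ and radius $r$.

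### 4.1 Pieces and clocks

A *piece* is a producible assembly placed as a subassembly of $\hat\alpha$. Its *type* is its translation class. Two facts follow from directedness, the second by Theorem 2.2.

- **(P1)** Every producible assembly with $s$ at the origin is a piece.
- **(P2)** Distinct pieces of the same type are disjoint.

Give each piece of type $\beta$ an independent Poisson clock of intensity $[\beta](\cdot)$. When its clock rings, the piece joins the timekeeper's assembly if it can attach. By (P1), this is the process of Section 3.

**Proposition 4.1.** *If $\hat\alpha$ spans $W+1$ columns, with at most $h$ tiles in each, then $\mathsf T(\mathcal T,s)\ge W/(2h)$.*

*Proof.* By symmetry, suppose $\hat\alpha$ extends at least $W/2$ east of the origin. Let $X$ be the easternmost column reached so far. A piece that increases $X$ covers one of at most $h$ cells in column $X+1$, and it increases $X$ by at most its size. By (P2) and Lemma 3.1, $X$ grows at expected rate at most $h$. Optional stopping gives the bound. ∎

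Now fix an integer time $t\ge1$. Call a piece *rung* if its clock rings by time $t$. For type $\beta$ this has probability at most $w_\beta=\int_0^t[\beta]$, and Lemma 3.1 gives

$$\sum_\beta w_\beta|\beta|\le t,\qquad \sum_{|\beta|\ge a}w_\beta\le t/a. \tag{1}$$

A piece of type $\beta$ that meets $B(c,r)$ has at least $\min(r,|\beta|)$ cells in $B(c,2r)$. So by (P2),

$$\#\{\text{pieces of type }\beta\text{ meeting }B(c,r)\}\le 25r^2/\min(r,|\beta|). \tag{2}$$

A *chain* of length $j$ is a sequence of pieces $o_0,\dots,o_j$ such that $o_0$ is the tile $s$, each piece is adjacent to the previous one, and $o_1,\dots,o_j$ ring in this order by time $t$.

**Lemma 4.2.** *With probability at least $0.99$ there is no chain of length $16t$.*

*Proof.* Let $N_j(t)$ be the expected sum of $|o_j|$ over all chains of length $j$. At most $4|o|$ cells are adjacent to a piece $o$, and each lies in at most one piece of each type. Lemma 3.1 therefore gives $N_j(t)\le4\int_0^tN_{j-1}$, with $N_0=1$. Hence $N_j(t)\le(4t)^j/j!$, which is at most $(e/4)^{16t}<0.01$ for $j=16t$. ∎

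Short chains can travel far only by using very large pieces. The next two lemmas show that growth rarely continues from such a piece.

### 4.2 Large pieces rarely come close without overlapping

**Lemma 4.3.** *Let $1\le d\le a\le\ell\le\rho$ and let $q$ be a cell. Consider the event that two disjoint rung pieces, of sizes at least $a$ and at least $\ell$, have cells in $B(q,\rho)$ at distance at most $d$. Its probability is*

$$O\!\left(\frac{\rho^2t^2}{a\ell}\Big(\frac da\Big)^{1/3}\right).$$

*Proof.* Cover $B(q,\rho)$ by $O(\rho^2/a^2)$ boxes of radius $2a$, so that any two cells at distance at most $d$ share a box. Fix a box and two types, possibly equal, of sizes at least $a$. Let $E$ be the number of pairs of disjoint pieces of these types that come within distance $d$ in the box. By (1), it suffices to show $E=O(a^{5/3}d^{1/3})$.

For each pair choose a *link*: a lattice path joining the two pieces, whose interior avoids both, and which lies in some box $B(c,d)$. By (2), $O(a)$ pieces of the two types are involved, and at most $450d$ of them meet $B(c,3d)$.

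Keep each piece independently with probability $\pi=1/(900d)$. A pair *survives* if both its pieces are kept and no other kept piece meets its box $B(c,3d)$. This has probability at least $\pi^2/2$. A surviving link avoids all other kept pieces. It also avoids every surviving link between a different pair of pieces, since the ends of an intersecting link would lie in $B(c,3d)$.

The surviving pairs contain no $K_{3,3}$ with one type on each side. Its six pieces would be pairwise disjoint, by (P2) and the definition of a pair. Together with the nine links they would form a $K_{3,3}$ minor of the planar grid.

By the Kővári–Sós–Turán theorem [9], a $K_{3,3}$-free bipartite graph on $N$ vertices has $O(N^{5/3})$ edges. The number $N$ of kept pieces satisfies $\mathrm E[N^{5/3}]\le \mathrm E[N^2]^{5/6}=O((a/d)^{5/3})$. Thus $E\pi^2/2=O((a/d)^{5/3})$, as required. ∎

### 4.3 A lone large piece rarely supports further growth

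Fix $K\le r\le\ell\le\rho$. For each piece $g$ with $K\le|g|<r$, fix a cell $c=c(g)$ of $g$. Say that a piece $o$ *feeds* $g$ if both of the following hold.

1. The piece $o$ can attach to some producible assembly that has $s$ at the origin and avoids $B(c,4r)$.
2. Starting from $o$ alone, one can successively attach pieces contained in $B(c,2r)$, ending with $g$.

This relation does not depend on the clocks.

**Lemma 4.4.** *The probability that a rung piece of size at least $\ell$ feeds a rung piece meeting $B(q,\rho)$ is $O(\rho^2t^2/(K^2r))$.*

*Proof.* We first show that if $o$ and $o+v$ both feed $g$ and $v\ne0$, then $\|v\|>r$. Suppose otherwise. Let $X\supseteq o$ and $X'\supseteq o+v$ be the assemblies given by condition 2.

The attachments forming $X$, translated by $v$, lie in $B(c,3r)$. By condition 1 for $o+v$, they can all be carried out in an assembly containing $s$. So $X+v$ is a piece by (P1). In the same way $X$, $X'$ and $X'-v$ are pieces.

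The pieces $X$ and $X'-v$ share $o$, so $Y=X\cup(X'-v)$ is producible by Theorem 2.1. Then $Y$ and $Y+v=(X+v)\cup X'$ are distinct pieces of the same type. Both contain $g$, contradicting (P2).

Now fix $g$ and a type $\beta$ with $|\beta|\ge\ell$. If $\beta+v$ feeds $g$, then $v$ lies within $2r+1$ of the connected set $c-\operatorname{dom}\beta$. That set is covered by $O(|\beta|/r)$ boxes of radius $r$. The vectors $v$ are more than $r$ apart, so there are $O(|\beta|/r)$ of them.

By (1), the expected number of rung pieces of size at least $\ell$ that feed $g$ is $O(t/r)$. By (1) and (2), the expected number of rung candidates $g$ is $O(\rho^2t/K^2)$. Distinct pieces have independent clocks, so the bounds multiply. ∎

### 4.4 Polynomial time lower bound for directed systems

**Theorem 4.5.** *Let $\mathcal T$ be a directed hierarchical system, at any temperature, whose terminal assembly has $L_1$ diameter $D$ and contains $s$ exactly once. Then $\mathsf T(\mathcal T,s)=\Omega(D^{1/139})$.*

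*Proof.* Let $u=C_0t$ for a large absolute constant $C_0$, and set

$$K=u^{77},\quad d=u^{78},\quad r=u^{126},\quad \ell=u^{138},\quad h=16t,\quad \rho=2(h+1)\ell\le u^{139}.$$

Take the largest $t$ with $u^{139}<D/4$; we may assume that $D$ is large. Then $\hat\alpha$ has a cell $q$ at distance more than $\rho$ from the origin. It suffices to show that $q$ is still empty at time $t$ with probability at least $1/2$.

Call a piece *small*, *medium*, *large* or *huge* according as its size lies in $[1,K)$, $[K,r)$, $[r,\ell)$ or $[\ell,\infty)$. Consider the following events.

- **(a)** There is no chain of length $h$.
- **(b)** No two disjoint rung huge pieces come within distance $10r$ in $B(q,\rho)$.
- **(c)** No rung large piece comes within distance $d$ of a disjoint rung huge piece in $B(q,\rho)$.
- **(d)** No rung huge piece feeds a rung medium piece that meets $B(q,\rho)$.
- **(e)** No rung huge piece meets $B(q,d)$.

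By Lemmas 4.3 and 4.4, each of (b), (c) and (d) fails with probability $O(t^4/u^4)$. By (1) and (2), (e) fails with probability at most $25dt/\ell$. With Lemma 4.2, all five hold with probability at least $1/2$. Assume that they do.

Consider the pieces attached by time $t$. The *parents* of such a piece are the adjacent pieces attached before it. Its *depth* is the length of the longest path of parents back to $s$. By (a), all depths are less than $h$. Put $W_j=B(q,\rho-2j\ell)$.

*Claim.* If an attached piece $g$ of depth at most $j\le h$ meets $W_j$ and is not huge, then $g$ is small, and all its cells lie within $jK$ of a huge ancestor.

The claim and (e) show that $q$ is empty, because $hK<d$. We prove the claim by induction on $j$. It is vacuous for $j=0$.

Every cell within distance $\ell$ of $g$ lies in $W_{j-1}$. Applying the induction hypothesis to a parent, we find that $g$ comes within $(j-1)K+1$ of a huge ancestor. If $g$ is small, the claim follows. By (c), $g$ is not large.

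Suppose $g$ is medium, and let $c=c(g)$. By induction, each proper ancestor of $g$ meeting $B(c,4r)$ is either huge, or small and within $d$ of a huge ancestor of its own. All these huge pieces meet $B(c,5r)$, so by (b) they are a single piece $o$.

Thus every proper ancestor of $g$ meeting $B(c,4r)$ is $o$ or a descendant of $o$. In particular, the proper ancestors of $o$ avoid $B(c,4r)$. They form a producible assembly to which $o$ attaches, which gives condition 1.

Next trace parents back from $g$, stopping at $o$. A parent of a piece inside $B(c,2r)$ meets $B(c,4r)$, so it is $o$ or is small. There are fewer than $h$ steps, so every traced piece other than $o$ stays inside $B(c,r+hK)\subseteq B(c,2r)$. These pieces can be attached to $o$ alone, in their original order, which gives condition 2. So $o$ feeds $g$, contradicting (d). ∎

## 5 Assembly of a square in time subpolynomial in its diameter

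**Theorem 5.1.** *For every $n$ there is a hierarchical system $\mathcal T=(T,2)$ that strictly self-assembles an $n\times n$ square, with a tile type $s$ occurring once in each terminal assembly, such that $|T|$ and $\mathsf T(\mathcal T,s)$ are both $2^{O(\sqrt{\log n\log\log n})}$.*

A bar of length $L$ can have concentration of order at most $1/L$. It still arrives quickly if it can attach at nearly $L$ offsets. We restrict the offsets to multiples of a prime $p$, so that position modulo $p$ survives the jump. Doing this for several primes side by side determines the exact position. The bars themselves are made in solution by the same method, from shorter bars.

Small squares can be hard-coded, so assume that $n$ is large. Let $k$ be least with $k^{k^2}\ge n$, and set

$$b=k^k,\qquad m=k+10,\qquad h_j=(2m+8)^{j-1},\qquad S_i=b^{i+2}.$$

Then $\log b=\Theta(\sqrt{\log n\log\log n})$, $b^{k-3}\le n\le b^k$, $2^m\le b$ and $h_{k+1}\le b^2$. Fix distinct primes $p_1,\dots,p_m\in(b,2b]$. We write *poly* for $b^{O(1)}$.

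### 5.1 Blocks and bars

A *block* is a polyomino of distinct tile types, joined along a rooted spanning tree by strength-2 glues, each unique to its edge. A *fragment* is a subtree of a block.

All other nonnull glues have strength 1. Each occurrence is an *input* or an *output*, and inputs match only outputs. Sides that we do not mention are null. Apart from the initial blocks below, a block has two inputs, one of them on its root. It can attach once the tree path between them is present, and the rest of it is added afterwards.

A *bar* is a rectangle that grows from the root of an *initial block* by the attachment of *parts*. A part is a block or a bar of lower scale, and the bar using it is its *owner*. Each part defined in the recursion has its own tile types. The glues by which parts attach *belong* to their owner and are used nowhere else.

A bar used as a part also has two inputs, and it may attach before it is complete. We will ensure the following property.

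- **(F)** Once both inputs of a bar are present, it has a tile in every column, and its last column is full.

### 5.2 Sweeping a floor

A *sweep* is a collection of parts that fills the rectangle above a floor. We describe it running east, and also use its rotations and reflections. It has a modulus $3\le p\le b^6$, a scale $J\ge0$, and a height $H\ge2h_J$. For $J=0$ we need only $H\ge1$.

The *floor* is a row of at most $b^{J+9}$ upward outputs, which may appear in any order. Consecutive columns have consecutive *phases* in $\mathbb Z_p$. The floor glue is a function of the phase, with a distinct *final* variant in the last column. A *start glue* faces east in row 1 and names the phase of the next column.

The sweep fills rows $1,\dots,H$ from a start glue through the final column. Its top glues may be any prescribed function of phase and finality. The top tile of the final column may show an eastward *exit glue* naming its phase.

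Let $L_i=pS_i$ and $y_i=h_1+\dots+h_i$, with $y_0=0$. The parts are as follows, for $1\le i\le J$, with a variant for each phase and finality where needed.

1. **Post.** This block is one column wide and has height $H$. Its bottom tile has both inputs, matching a start glue and a floor glue. Unless it is final, it shows the next start glue.

2. **Plank $i$.** This has length $L_i$, occupies rows $y_{i-1}+1,\dots,y_i$, and begins at phase 0.
   - Plank 1 is a block. Its inputs match a phase-0 start glue at its west end and a nonfinal floor glue under its east end.
   - For $i\ge2$, plank $i$ is a bar of scale $i$, with a *leg* extending its last column down to row 1. The input under its first column matches the nonfinal phase-0 top glue of plank $i-1$. The input under its leg matches a nonfinal floor glue.
   - The top of plank $i$ is the floor of subsweep $i$ below, with the final variant in the plank's first column. The last column instead shows a special glue.

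3. **Closer $i$.** This block is an inverted U of width 2 that reaches row $H$, with an input under each foot. Its west foot stands on the special glue of plank $i$. Its east foot stands on the floor in the next column. Its east side acts like that of a post.

4. **Prop $i$**, for $i\ge2$. This block fills rows $1,\dots,y_{i-1}$ of one column. Its inputs, at its two ends, match the floor and the underside of plank $i$.

5. **Subsweep $i$.** This is a westward sweep of modulus $p$, scale $i-1$ and height $H-y_i$ on top of plank $i$. Its start glue appears in row $y_i+1$ on the west sides of plank $i+1$ and closer $i$. It shows the top glues prescribed for the main sweep. There is room for it, because $H-y_i\ge\frac23h_i$, and $\frac23h_i\ge2h_{i-1}$ for $i\ge2$.

The *front* of the sweep therefore advances by posts and by *staircases*: plank 1, plank 2, …, plank $i$, closer $i$. Props fill the space below a staircase, and subsweeps fill the space above it. Plank $i+1$ has $L_i/p-1$ possible offsets on plank $i$, and all of them preserve the phase. A plank never ends on the final column, so there is always floor for a closer.

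### 5.3 Construction of a bar

Let $2\le j\le k+1$ and $J=j-1$. A bar of scale $j$ may have any length $\ell\in[b^4,b^{j+8}]$ and any height from $h_j$ to $b^6$. The sweeps named in this subsection have scale $J$.

The middle rows form the *core*, which consists of $m$ *bands*. On each side of the core is a *lane*, and beyond each lane is a *margin*. Bands and lanes have height $2h_J$, and margins have height at least $2h_J$.

The core grows in *segments*. Each segment rests on a *scout*, a rectangle filling the height of one lane, and ends in the scout's last column. Successive scouts use opposite lanes. Segments are grouped into *rounds*. A round of type $r\le J$ has $r$ segments, and the $i$th scout has length $S_i$.

There are separate parts for each choice of $r$, $i$ and lane. We describe a segment on the lower lane, numbering bands and primes from the bottom. The other case is its reflection, which visits the bands in the opposite order.

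1. **Header.** The first column consists of $m$ blocks, one per band. The bottom tile of each has a south input on the scout or the block below. It also has a west input, which reads the column index modulo $p_a$ from the previous segment. The block shows the start glue for its band.

2. **Band sweeps.** Band $a$ is filled by a sweep whose phase is the column index modulo $p_a$. The lowest floor is the scout, with the final glue $m$ columns before its end. Each other floor is the top of the sweep below. The top of the highest sweep shows a constant glue and is called the *strip*.

3. **Trailer.** The last $m$ columns form an $m\times m$ array of blocks, each one column wide and one band high. Each has a west input on its top tile and a south input on its bottom tile. The array reads the exit glues and passes the updated residues east, in glues that do not depend on $r$ or $i$.

   The array also computes the mixed-radix digits of $R$, the number of columns of the bar remaining after it, by Garner's method [6]. In its $c$th column, band $a\ge c$ holds
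   $$v_a=\lfloor R/(p_1\cdots p_{c-1})\rfloor\bmod p_a.$$
   Band $c$ sends the digit $v_c$ north, and each band $a>c$ sends $(v_a-v_c)p_c^{-1}\bmod p_a$ east. This determines $R$, since $R<p_1\cdots p_m$.

   The top band sees all the digits. It records the number $e$ of significant digits, so that $b^{e-1}\le R<b^{e+1}$. If $e\le4$, it also records $R$. This takes poly many glues.

   If $i=r$, the last two top blocks show a fixed glue and a *decision* on their north sides. The decision is "finish with $R$" if $e\le4$, and otherwise "begin a round of type $\min(J,e-4)$".

4. **Next scout.** If $i<r$, this is a bar of scale $i+1$. Its inputs are under its columns 1 and 3, and match the strip at any offset. If a new round begins, the scout is a block whose first $m$ columns lie over the trailer. Its inputs match the fixed glue and the decision. The tree path between them runs up one full column of the lane and down the next.

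5. **Gap sweep.** The west side of the next scout starts a westward sweep that fills the upper lane over the segment. Its floor is the strip, with the final glue on top of the header. On each lane, all segments with $i=r$ share one strip glue and one gap sweep.

The **initial block** fills the first four columns, except for the margins in columns 3 and 4. It includes the scout of a first round, of type 1, and shows the first residues. Its root is one of the two tiles to which the first header block binds.

On the decision "finish with $R$", a **final block** attaches in place of the next scout. It fills the last $R$ columns, the leg if there is one, and the lane and margin over the last trailer. The tree path between its inputs includes the whole last column of the rectangle.

The final block starts the last gap sweep and two westward **margin sweeps**. Their floors are the outer edges of the lanes, with final glues in column 4. In each margin, column 3 is filled by a **key** block, which binds to the sweep's exit glue and to the initial block.

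The margin sweeps can display any pattern of period at most $b^6$, and the blocks at the two ends can display arbitrary glues. This supplies all the boundary glues required of planks and scouts. Sweeps that need no phase use $p=3$.

One input of a plank or scout bar is on its initial block. The other is on the leg of a plank, or on a key of a scout. In either case it appears only after the final block has attached, which gives (F).

The $i$th segment of a round has length between $S_i/2$ and $S_i$. So a round of type $r$ advances between $S_r/2$ and $2S_r$ columns. When a decision selects it, we have $bS_r\le R\le b^7S_r$. It follows that $R$ never drops below $b^4/2$, that there are $O(b^7\log n)$ rounds, and that the final block is shorter than $2b^5$.

### 5.4 Construction of the square

The west side of the square is the *spine*, a northward bar of scale $k+1$, length $n$ and width $h_{k+1}$. Its root is $s$. Choose $n_0\in[b^6,2b^6)$ with $n_0\equiv n\pmod{b^6}$. Stretch the first two rows of the spine's initial block to $n_0$ rows. Above these rows, the east side of the spine shows a pattern of period $b^6$.

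Each period carries a *rib*: an eastward bar of scale $k+1$, length $n-h_{k+1}$ and height $b^6$, with equal margins up to rounding. Ribs grow only in place. To arrange this, cut a rib's initial block in two between the lower lane and the core. Each half is an ordinary block with inputs on the spine, in its top and bottom rows.

Finally, the spine's initial block starts an eastward sweep of scale $k$ and height $n_0$. It hangs from the underside of the lowest rib and fills the remaining rows.

We regard the square as the owner of all parts of the spine, the ribs and this last sweep. Discard every part that can never be placed in a copy of its owner by the attachments described, together with everything it owns.

A sweep has poly many blocks, and at most $k$ planks and $k$ subsweeps. A bar has poly many blocks, $O(k^3)$ sweeps and $O(k^2)$ scout bars. The number of types thus grows by a factor $k^{O(1)}$ per scale. Every block has poly size, so $|T|\le k^{O(k)}\cdot\mathrm{poly}=\mathrm{poly}$.

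### 5.5 Correctness

**Lemma 5.2.** *Every attachment either extends a block by one of its fragments or places a part as described above. The cells of an attached part stay reserved for it. Every producible assembly can grow into a full square.*

*Proof.* We use induction on attachments. So each reactant is a fragment, or has grown from the root of a bar or of the square by intended attachments.

An attached part has both inputs covered. Hence a partial bar exposes only its own inputs. A fragment exposes only inputs of its block, and possibly one input of the block's owner.

A strength-2 bond joins a tile to its tree parent. A nonroot tile without its parent occurs only in a rootless fragment, so such an attachment is intended. Any other attachment has at least two input–output contacts.

*All contacts go in one direction.* For parts $u,v$ with the same owner, write $u\to v$ if an output of $u$ matches an input of $v$. The lists above give no loops and no 2-cycles. In particular, a cycle within a sweep passes through posts of phases 1 and 2 and a third part.

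Suppose each reactant has an input matched by the other. If the two glues belong to the same owner, we get a loop or a 2-cycle. Otherwise one glue belongs to a bar $B$ and the other to the owner of $B$. One reactant is then a fragment of a block of $B$, showing a boundary output of $B$. The other shows an input of $B$ that matches it. This gives the loop $B\to B$.

*The matched inputs are those of one part.* The alternative is a fragment of a final block or key that uses one input of its block and one input of its owner $B$. There are no loops, so the other reactant must contain an attached copy of $B$. But in such a copy, every glue matching that block's own inputs is already covered.

*The part attaches inside a copy of its owner.* Its two inputs need outputs from two different parts. For most parts this is clear from the glues. For scout bars it holds because blocks reaching the strip have width at most 2. For the halves of a rib's initial block it holds because their inputs are more than $2b^5$ apart. The only exception is the first header block of a bar, which binds to that bar's root.

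*The position is an intended one.* The glues fix the rows of a part within its owner, or within a rib. Four possibilities remain to be excluded.

- A part might bind to two different copies of its owner. The full last column of one copy lies between them and blocks the part.
- A plank might reach a different floor of the same sweep. Two such floors in the same rows are separated by a column that is full in the sweep's rows. This is a trailer column for band sweeps, and a scout column for gap sweeps. For subsweeps it is a closer, or the column separating the enclosing sweeps. By (F), the plank cannot cross it.
- Two competing parts might both attach. Two successors of one plank, or two scouts on one strip, have equal lengths and overlapping spans, so they collide by (F). Plank $i+1$ collides with the west leg of closer $i$. A post and plank 1 compete for the same cell.
- A prop might enter the cells of plank $i-1$ where plank $i$ overlaps it. But plank $i-1$ has a tile in every one of its columns.

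This proves the first two assertions. In an incomplete bar or square, the first unfinished component in the order of growth can always advance. In particular, a post or closer always fits at a front whose floor is complete. So, by induction on scale, every part and every partial square can be completed.

All complete copies of a part have the same outline and boundary glues. Since the part was not discarded, each such copy can attach to some partial copy of its owner. Passing to successive owners ends at the square. ∎

### 5.6 Bounding assembly time

Let $\lambda(u)$ be the length of $u$ if $u$ is a bar, the value $L_1$ of its sweep if $u$ is a closer, and 1 for other blocks. For the square, let $\lambda=n^2$. A copy of an owner $v$ contains at most $\lambda(v)/\lambda(u)$ copies of its part $u$.

Give the square depth 1, and each part depth one more than its owner. All depths are at most $k+1$. The root of $u$ gets concentration $\delta\cdot\mathrm{depth}(u)/\lambda(u)$. Every nonroot tile of a block gets $\delta$ more than its tree parent. For a suitable $\delta=1/\mathrm{poly}$, the total is at most 1.

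Subtracting what can be consumed gives two bounds, valid at all times.

- **(C1)** For each tree edge, the fragments containing its child but not its parent have total concentration at least $\delta$.
- **(C2)** The unattached copies of a part $u$, counted by their roots, have total concentration between $\delta/\lambda(u)$ and $(k+1)\delta/\lambda(u)$.

Call $u$ *well supplied* if its complete unattached copies have total concentration at least $\delta/(2\lambda(u))$.

**Lemma 5.3.** *There is $\Lambda=\mathrm{poly}$ with the following property. Take a copy of a bar, or of the square, at time $t$. Suppose its initial block and all its attached parts are complete, and its parts are well supplied from time $t$ on. Suppress attachments of incomplete parts. Then for $x\ge1$, it is complete by time $t+\Lambda x$, except with probability $n^3e^{-x}$.*

*Proof.* A block whose position is ready attaches at rate at least $1/\mathrm{poly}$. A scout of length $S_{i+1}$ has at least $S_i/3$ offsets on a complete strip, so it attaches at rate at least $\delta/(6b)$.

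Consider the front of a sweep whose start glue and whole floor are present. Each move has rate at least $1/\mathrm{poly}$. Within $p+k+1$ moves, the front finishes or shows a start glue of phase 0. Let $N$ be the number of floor columns then remaining. If $J=0$ or $N\le2L_1$, poly many further moves finish it.

Otherwise let $i\le J$ be largest with $2L_i<N$, so that $N\le b^9L_i$. By (C2), plank 1 arrives before the competing post with probability at least $1/(2k+3)$. For $a<i$, plank $a+1$ fits at every offset on plank $a$. It therefore arrives at rate at least

$$\Big(\frac{L_a}{p}-1\Big)\frac{\delta}{2L_{a+1}}\ge\frac{\delta}{4pb}.$$

The competing closer arrives at rate at most $(k+1)\delta/(pb^3)$. It wins with probability at most $4(k+1)/b^2\le1/(2k)$.

So with probability at least $1/(4k+6)$ the staircase reaches plank $i$, and $N$ falls to at most $(1-b^{-9})N$. After $O(b^9\log n)$ such successes we are in the previous case. Thus from any state the front finishes in expected time poly. By Markov's inequality and repetition, it finishes within a *period* of length $x\cdot\mathrm{poly}$, except with probability $e^{-x}$.

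Once a front has finished, all its subsweeps have their start glues and floors. They run concurrently, as do the props, and they nest at most $k$ deep. So a whole sweep takes at most $k+2$ periods.

A bar needs poly many sweeps and other attachments in sequence. The square needs the spine, then all ribs concurrently, then one more sweep. In total there are poly many periods, which is at most $n$, and each has at most $n^2$ pending tasks. A union bound finishes the proof. ∎

*Proof of Theorem 5.1.* Lemma 5.2 gives strict self-assembly, and Section 5.4 bounds $|T|$. Lemma 5.2 also gives the hypotheses of Lemma 3.2. It remains to account for incomplete parts.

Assign scale 1 to blocks and scale $k+1$ to the square. Set

$$x=(5k+15)\ln n,\qquad t_j=(2^j-1)\Lambda x,\qquad \varepsilon_j=n^{5j}e^{-x}.$$

*Claim.* Let $t\ge t_j$. A copy of scale at most $j$, attached or not and in any state at time $t$, is complete by time $t+t_j$, except with probability $\varepsilon_j$.

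For blocks, (C1) fills each open tree edge at rate at least $\delta$. This gives the case $j=1$, after enlarging $\Lambda$ by a poly factor.

Let $j>1$. Apply the induction hypothesis at time $t_{j-1}$, together with Lemma 3.2. From time $2t_{j-1}$ on, the incomplete copies of any part of scale below $j$ have total concentration at most $\varepsilon_{j-1}\le n^{-15}$. By (C2), all these parts are then well supplied.

Now take a copy of scale $j$ at time $t\ge t_j$. There are three ways to fail.

1. Its initial block, or one of the parts already in it, is incomplete at time $t+t_{j-1}$. This has probability at most $n^2\varepsilon_{j-1}$.
2. An incomplete part attaches to it during $[t,t+t_j]$. This has probability at most $n^2|T|\,t_j\,\varepsilon_{j-1}\le n^4\varepsilon_{j-1}$.
3. Neither of these happens, but the copy is unfinished after a further time $\Lambda x$. Until an incomplete part attaches, the process coincides with that of Lemma 5.3, so this has probability at most $n^3e^{-x}$.

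The sum is at most $\varepsilon_j$, which proves the claim.

Since $\varepsilon_{k+1}<1/2$, each time interval of length $t_{k+1}$ after the first completes the square with probability at least $1/2$, whatever happened earlier. Hence

$$\mathsf T(\mathcal T,s)\le3t_{k+1}=b^{O(1)}=2^{O(\sqrt{\log n\log\log n})}.\qquad∎$$

The same proof applied to the spine alone assembles an $n\times n^{o(1)}$ rectangle in time $n^{o(1)}$. By Proposition 4.1, a directed system with a unique timekeeper needs time $n^{1-o(1)}$ for that shape.

## 6 Open Questions

1. What is the right exponent for directed systems? We have not optimized $1/139$, and we do not know whether such systems can be sublinear.

2. Can a square be assembled in polylogarithmic time? In our construction the obstacle is the height of a bar, which grows by a factor $\Theta(k)$ at each scale.

3. Can time $n^{o(1)}$ be achieved with $O(\log n)$ tile types?

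4. Does Theorem 4.5 hold when the timekeeper occurs many times? Property (P1) fails in that case.
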